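\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[Positive Ricci curvature and short families of loops]{Positive Ricci curvature and short families of loops: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed Riemannian manifold of dimension $n\geq 2$ with $Ric\geq n-1$. R. Rotman proved that an $m$-sphere of loops on $M$ can be deformed to a sphere of loops of length at most $8\pi m$. We give a short proof of this theorem that uses no Morse theory. It yields the bound $(m+1)\pi+\epsilon$, and the deformation raises the maximal length by less than $\epsilon$. As a consequence we recover H.-B. Rademacher's bound $n\pi$ for the length of a shortest periodic geodesic.
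\end{abstract}

\maketitle

\section{Main results.}

By the theorem of L. Lyusternik and A. Fet [LF], every closed Riemannian manifold $M$ carries a periodic geodesic. How long the shortest one can be is much less well understood. M. Gromov bounded its length $l(M)$ in terms of the volume for essential manifolds (see [G]), and C. B. Croke found area and diameter bounds on the $2$-sphere (see [Cr]). Positively curved manifolds were studied by W. Ballmann, G. Thorbergsson and W. Ziller in [BTZ].

For manifolds of dimension $n$ with $Ric\geq n-1$, R. Rotman proved that $l(M)\leq 8\pi(n-1)$. She derived this from the main theorem of her paper, [Ro, Theorem 1.1]. It says that for $m\geq1$ every map $f:S^m\longrightarrow\Omega_pM$ into the space of loops based at $p$ is homotopic to a map into $\Omega_p^{8\pi m}M$, the subspace of loops of length at most $8\pi m$. It also says that if $f$ takes values in $\Omega_p^LM$, then the homotopy can be kept in $\Omega_p^{L+8\pi m+o(1)}M$. Her proof adapts an inductive construction of A. Nabutovsky and Rotman [NR].

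The simplest earlier approach that we know of is due to H.-B. Rademacher [Ra]. He showed that a homology class of degree $m$ of the based or free loop space has critical length at most $(m+1)\pi$, and deduced that $l(M)\leq n\pi$. He first makes the energy non-degenerate, using Sard's theorem for based loops and the bumpy metrics theorem for free loops. Morse theory then assigns to the class a geodesic of index at most $m$, the Morse--Schoenberg index estimate bounds its length, and a limit removes the perturbation. His results are stated for homology, although the same tools apply to homotopy classes.

The purpose of this paper is to prove Rotman's theorem, with Rademacher's constant, by a direct construction that needs none of these tools. The only critical points that occur in it are minima of a function on a compact set. From geometry it takes only the uniqueness of short minimal geodesics and the first and second variation formulas.

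Throughout, $M$ is a connected closed Riemannian manifold of dimension $n\geq2$ with $Ric\geq n-1$. We write $\mathcal PM$ for the space of piecewise differentiable paths $[0,1]\longrightarrow M$ with the metric of uniform convergence.

\begin{Thm}\label{main}
Let $K$ be a finite simplicial complex of dimension at most $m$, let $f:K\longrightarrow\mathcal PM$ be continuous, and let $\epsilon>0$. Then there is a homotopy $H:K\times[0,1]\longrightarrow\mathcal PM$ with $H(\cdot,0)=f$ such that

\noindent (1) the endpoints of $H(x,s)$ do not depend on $s$;

\noindent (2) every path $H(x,1)$ has length less than $(m+1)\pi+\epsilon$;

\noindent (3) if every $f(x)$ has length at most $L$, then every $H(x,s)$ has length less than $L+\epsilon$.
\end{Thm}

\noindent{\bf Remark.} Take $K=S^m$ with $m\geq 1$, a map $f$ into $\Omega_pM$, and $\epsilon\leq\pi$. By (1) the homotopy stays in $\Omega_pM$, and $(m+1)\pi+\epsilon<8\pi m$. So Theorem~\ref{main} contains both assertions of [Ro, Theorem 1.1]. By (1) it also applies to families of free loops.

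\smallskip

The argument of Lyusternik and Fet then gives Rademacher's improvement [Ra, Theorem 3 and Remark 1] of [Ro, Theorem 1.2].

\begin{Thm}\label{periodic}
If $\pi_{q+1}(M)\neq\{0\}$ for some $q\geq0$, then $M$ has a non-constant periodic geodesic of length at most $(q+1)\pi$. In particular, $l(M)\leq n\pi$.
\end{Thm}

Both [Ro] and [Ra] go on to combine their estimates with rational homotopy theory to bound the lengths of $k$ geodesics joining two points. We do not repeat that deduction. The curvature-free result [Ro, Theorem 2.1] is neither used nor reproved here.

\section{Main ideas.}

The proof of Theorem~\ref{main} rests on two facts.

\noindent (1) A single path can be shortened to length at most $\pi$, keeping its endpoints fixed and with an arbitrarily small increase of length on the way. This is the argument of S. B. Myers [My], and it is the only place where curvature enters.

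\noindent (2) The vertices of a fine triangulation of an $m$-dimensional complex can be coloured with $m+1$ colours so that adjacent vertices have different colours.

Suppose that all paths of a family are shorter than $\lambda$. Cut each of them into $m+1$ arcs of equal length. Near a vertex of colour $j$ the $j$-th arcs are almost the same, so one shortening serves for all of them. We run it to the end near the vertex, and stop it earlier and earlier as we approach the boundary of the star of the vertex. Two such deformations never interfere: those of the same colour involve disjoint sets of parameters, and those of different colours involve different arcs. Every parameter is near some vertex, so every path has at least one arc fully shortened. Thus $\lambda$ is replaced by roughly $\pi+\frac m{m+1}\lambda$, and repeating the step drives the bound to the fixed point $(m+1)\pi$.

The principle that shortenings of individual loops suffice, even if they do not depend continuously on the loop, comes from [NR] and is the basis of [Ro]. Covers by $m+1$ families of disjoint sets are classical in dimension theory (see [O]). Lowering a whole family by deformations supported in disjoint regions is the idea of the Almgren--Pitts combinatorial argument (see [P, Chapter 4]). We have not found these ideas combined as they are here.

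We will work with geodesic polygons, as in [Mi, \S16]. Fix $r>0$ smaller than the injectivity radius of $M$. For a point $y=(y_0,\dots,y_N)$ of the product $M^{N+1}$ put
\[
d_i=d(y_{i-1},y_i),\qquad \ell(y)=\sum_{i=1}^N d_i,\qquad e(y)=\Big(N\sum_{i=1}^N d_i^2\Big)^{1/2}.
\]
Then
\begin{equation}\label{ineq}
\ell(y)\leq e(y),\qquad \sqrt N\,\max_i d_i\leq e(y)\leq N\max_i d_i .
\end{equation}
We call $y$ an {\it $N$-gon} if all $d_i<r$; by (\ref{ineq}) this holds when $e(y)<r\sqrt N$. We identify an $N$-gon with the path that runs along the minimal geodesic from $y_{i-1}$ to $y_i$, at constant speed, during the time $[\frac{i-1}N,\frac iN]$. This path depends continuously on $y$. Its length is $\ell(y)$, and its energy $E(y)=\int_0^1|\dot y|^2dt$ equals $e(y)^2$. As a path, an $N$-gon is also an $N'$-gon for every multiple $N'$ of $N$.

A {\it family} will mean a continuous family parametrized by $K$. The following lemma is standard.

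\begin{Lem}\label{polygons}
Each of the following can be achieved by a homotopy that fixes the endpoints and never makes a path longer than it was at the start.

\noindent (a) A family of paths can be deformed to a family of $N_0$-gons, for some $N_0$.

\noindent (b) A family of $N$-gons can be deformed, through $N$-gons, so that each $y$ becomes an $N$-gon whose edges have length at most $\ell(y)/N$.
\end{Lem}

\begin{proof}
(a) By uniform continuity there is an $N_0$ such that, with $t_i=i/N_0$, the arcs $\gamma([t_{i-1},t_i])$ have diameter less than $r$ for all paths $\gamma$ of the family. At time $s\in[t_{i-1},t_i]$ replace the restrictions of $\gamma$ to $[t_0,t_1],\dots,[t_{i-2},t_{i-1}]$ and $[t_{i-1},s]$ by the minimal geodesics with the same endpoints.

(b) At time $s$ place the $i$-th vertex at the point of the path $y$ whose arclength from $y_0$ is
\[
(1-s)(d_1+\dots+d_i)+s\,i\,\ell(y)/N .
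\]
This point depends continuously on $(y,s)$, also when edges of $y$ shrink to points. The new $i$-th edge has length at most $(1-s)d_i+s\,\ell(y)/N$. These numbers are less than $r$, their sum is $\ell(y)$, and for $s=1$ they equal $\ell(y)/N$.
\end{proof}

The homotopy in (a) is the one from [Mi, Theorem 16.2]. After it, the proof of Theorem~\ref{main} only moves vertices of polygons. So the theorem holds equally for the finer metric on paths used in [Mi, \S16].

Here is the precise form of the step described above. It is proved in Section 3.

\begin{Thm}\label{step}
Let $\dim K\leq m$, let $N=(m+1)k$ with $k\geq2$, and let $a>\pi$ and $0<\lambda\leq r\sqrt k$. Every family of $N$-gons of length less than $\lambda$ is homotopic, with fixed endpoints and through $N$-gons of length less than $\lambda$, to a family of $N$-gons of length less than
\[
a+\frac m{m+1}\,\lambda .
\]
\end{Thm}

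\begin{proof}[Proof of Theorem~\ref{main}]
Deform $f$ to a family of $N_0$-gons by Lemma~\ref{polygons}(a), and let $L_0$ be their maximal length. In the situation of (3) we have $L_0\leq L$. Put
\[
a=\pi+\frac{\epsilon}{2(m+1)},\qquad \lambda_0=L_0+\epsilon,\qquad \lambda_{i+1}=a+\frac m{m+1}\,\lambda_i .
\]
If $\lambda_0\leq(m+1)a$, we are done. Otherwise the sequence $\lambda_i$ is non-increasing and tends to $(m+1)a=(m+1)\pi+\epsilon/2$. Choose a multiple $k\geq2$ of $N_0$ with $r\sqrt k\geq\lambda_0$, and regard the paths as $(m+1)k$-gons. Apply Theorem~\ref{step} with $\lambda=\lambda_0,\lambda_1,\dots$ in turn. After finitely many steps all lengths are less than $(m+1)\pi+\epsilon$. During these steps all lengths stay below $\lambda_0=L_0+\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{periodic}]
Suppose that there is no such geodesic. Non-constant periodic geodesics are longer than $r$, and the unit tangent bundle is compact, so their lengths form a closed set. Hence for some $\lambda>(q+1)\pi$ no periodic geodesic has length in $(0,\lambda]$.

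Take a smooth non-contractible map $u:S^{q+1}\longrightarrow M$ that sends both poles to a point $p$. Its restrictions to the meridians form a family $f:S^q\longrightarrow\Omega_pM$. By Theorem~\ref{main}, Lemma~\ref{polygons} and (\ref{ineq}), $f$ is homotopic to a family in the compact set
\[
C=\{y\in M^{N+1}: y_0=y_N,\ e(y)\leq\lambda\}
\]
for some $N>\lambda^2/r^2$. On the manifold $\{y_0=y_N\}$ the function $e^2$ is smooth near $C$. By the first variation formula, a critical point $y\in C$ is a periodic geodesic of length $e(y)$, and so it is constant. Therefore the negative gradient flow of $e^2$ carries $C$ into $\{e\leq r/2\}$ in finite time. Loops of length at most $r/2$ contract radially to their initial points. So there is a homotopy $f_s$, through free loops, from $f_0=f$ to a family $f_1$ of constant loops.

Let $\sigma_x(s)=f_s(x)(0)$, and let a bar denote reversal. The loops
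\[
\sigma_x|_{[0,s]}*f_s(x)*\overline{\sigma_x|_{[0,s]}}
\]
are based at $p$. Up to reparametrization they deform $f(x)$ to $\sigma_x*\bar\sigma_x$, which retracts along itself to $p$. This contracts $u$, a contradiction.

Finally, either $\pi_1(M)\neq\{0\}$, or $M$ is simply connected and $H_n(M)\neq\{0\}$. In both cases, by the Hurewicz theorem, we can take $q\leq n-1$.
\end{proof}

\section{Proof of Theorem~\ref{step}.}

We begin with the shortening of a single polygon.

\begin{Lem}\label{one}
Let $k\geq2$ and $y\in M^{k+1}$, and suppose that $e(y)<b\leq r\sqrt k$. Then $y$ can be joined to a point $z$ with $e(z)\leq\pi$ by a path in $M^{k+1}$ along which $e<b$ and the two end vertices stay fixed.
\end{Lem}

\begin{proof}
The points of $M^{k+1}$ with the same end vertices as $y$ form a compact manifold. Let $U$ be the component of $y$ in its open subset $\{e<b\}$. Then $U$ is open and path connected, and $e=b$ on its boundary. So the minimum of $e$ on $\overline U$ is attained at a point $z\in U$. It remains to show that $e(z)\leq\pi$.

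Let $c$ be a piecewise differentiable path that has the same endpoints as the $k$-gon $z$ and is uniformly close to it. Then $\hat c=(c(0),c(\frac1k),\dots,c(1))$ lies in $U$, and by the Cauchy--Schwarz inequality
\[
E(z)=e(z)^2\leq e(\hat c)^2\leq E(c).
\]
Thus $z$ is a local minimum of the energy among paths with fixed endpoints. By the first variation formula it is a geodesic, with constant speed $e(z)$.

We may assume that $e(z)>0$. Let $X_1,\dots,X_{n-1}$ be parallel orthonormal fields normal to $z$. The second variations of $E/2$ in the directions $\sin(\pi t)X_i$ are non-negative. Adding them, we get
\[
0\leq\int_0^1\big((n-1)\pi^2\cos^2\pi t-Ric(\dot z,\dot z)\sin^2\pi t\big)\,dt\leq\frac{n-1}2\big(\pi^2-e(z)^2\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{step}]
Denote the family by $g$, and put $b=\lambda/(m+1)$.

\smallskip
\noindent{\bf Step 1. Cutting.} By Lemma~\ref{polygons}(b) we may assume that all edges of all $g(x)$ are shorter than $\lambda/N$. Cut $g(x)$ into $m+1$ consecutive $k$-gons $g_0(x),\dots,g_m(x)$, which we call its {\it arcs}. By (\ref{ineq}) we have $e(g_j(x))<k\lambda/N=b$. Since $K$ is compact, there is an $\eta$ with $0<\eta\leq a-\pi$ such that
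\[
e(g_j(x))<b-\eta\qquad\text{for all $j$ and $x$.}
\]
Call two points of $M^{k+1}$ {\it close} if their corresponding vertices are less than $\delta$ apart. By uniform continuity we can choose $\delta\in(0,r)$ so that the values of $e$ at close points differ by less than $\eta$.

\smallskip
\noindent{\bf Step 2. Colouring.} Subdivide $K$ so finely that $g_j(x)$ and $g_j(x')$ are close, for every $j$, whenever $x$ and $x'$ lie in a common simplex. Then pass to the barycentric subdivision, and give the barycentre of each $j$-simplex the colour $j\in\{0,\dots,m\}$. The vertices of any simplex of this last subdivision have distinct colours.

For a vertex $v$ let $t_v:K\longrightarrow[0,1]$ be its barycentric coordinate, and put
\[
\tau_v=\min\{1,(m+1)t_v\}.
\]
At any $x\in K$ at most $m+1$ barycentric coordinates are non-zero, and their sum is $1$. Hence $\tau_v(x)=1$ for at least one $v$.

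\smallskip
\noindent{\bf Step 3. Shortening one arc near one vertex.} Let $v$ be a vertex of colour $j$. Lemma~\ref{one} gives a path $z_v$ in $M^{k+1}$, with fixed end vertices, that starts at $g_j(v)$, stays in $\{e<b-\eta\}$ and ends in $\{e\leq\pi\}$.

For $x$ in the closed star of $v$ we define a deformation $h_v(x,s)$, $s\in[0,1]$, of the arc $h_v(x,0)=g_j(x)$. Its two end vertices do not move. For $s\in[0,\frac12]$ its other vertices slide along minimal geodesics to the corresponding vertices of $g_j(v)$. For $s\in[\frac12,1]$ they are the corresponding vertices of $z_v(2s-1)$.

The map $h_v$ is continuous. The point $h_v(x,s)$ is close to $z_v(0)$ for $s\leq\frac12$, and close to $z_v(2s-1)$ for $s\geq\frac12$. Therefore
\begin{equation}\label{arc}
e(h_v(x,s))<b,\qquad e(h_v(x,1))<\pi+\eta\leq a .
\end{equation}

\noindent{\bf Step 4. Doing this at all vertices at once.} For $x$ in a simplex $\Delta$ and $s\in[0,1]$ put
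\[
G_j(x,s)=
\begin{cases}
h_v\big(x,\,s\,\tau_v(x)\big)&\text{if $\Delta$ has a vertex $v$ of colour $j$,}\\
g_j(x)&\text{if it has none.}
\end{cases}
\]
On a face of $\Delta$ that omits $v$ we have $\tau_v=0$, so both formulas give $g_j(x)$ there. Hence $G_j$ is well defined and continuous on $K\times[0,1]$. It has the same end vertices as $g_j(x)$. So $G_0,\dots,G_m$ join up to a homotopy $G$ of $g$ with fixed endpoints.

By Step 1 and (\ref{arc}), every arc $G_j(x,s)$ satisfies $e<b\leq r\sqrt k$. By (\ref{ineq}) it is a $k$-gon of length less than $b$. Thus $G(x,s)$ is an $N$-gon of length less than $(m+1)b=\lambda$.

Finally, given $x$, choose $v$ with $\tau_v(x)=1$, and let $j$ be its colour. Then $G_j(x,1)=h_v(x,1)$ has length less than $a$, by (\ref{arc}). The other $m$ arcs are shorter than $b$, so
\[
\ell(G(x,1))<a+mb=a+\frac m{m+1}\,\lambda .\qedhere
\]
\end{proof}

\begin{thebibliography}{BTZ}

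\bibitem[BTZ]{BTZ} W. Ballmann, G. Thorbergsson, W. Ziller, {\it Existence of closed geodesics on positively curved manifolds}, J. Differential Geom. 18 (1983), 221--252.

\bibitem[Cr]{Cr} C. B. Croke, {\it Area and the length of the shortest closed geodesic}, J. Differential Geom. 27 (1988), 1--21.

\bibitem[G]{G} M. Gromov, {\it Filling Riemannian manifolds}, J. Differential Geom. 18 (1983), 1--147.

\bibitem[LF]{LF} L. A. Lyusternik, A. I. Fet, {\it Variational problems on closed manifolds}, Dokl. Akad. Nauk SSSR 81 (1951), 17--18.

\bibitem[Mi]{Mi} J. Milnor, {\it Morse theory}, Ann. of Math. Studies 51, Princeton University Press, 1963.

\bibitem[My]{My} S. B. Myers, {\it Riemannian manifolds with positive mean curvature}, Duke Math. J. 8 (1941), 401--404.

\bibitem[NR]{NR} A. Nabutovsky, R. Rotman, {\it Length of geodesics and quantitative Morse theory on loop spaces}, Geom. Funct. Anal. 23 (2013), 367--414.

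\bibitem[O]{O} P. A. Ostrand, {\it Dimension of metric spaces and Hilbert's problem 13}, Bull. Amer. Math. Soc. 71 (1965), 619--622.

\bibitem[P]{P} J. T. Pitts, {\it Existence and regularity of minimal surfaces on Riemannian manifolds}, Mathematical Notes 27, Princeton University Press, 1981.

\bibitem[Ra]{Ra} H.-B. Rademacher, {\it Upper bounds for the critical values of homology classes of loops}, arXiv:2203.14051.

\bibitem[Ro]{Ro} R. Rotman, {\it Positive Ricci curvature and the length of a shortest periodic geodesic}, arXiv:2203.09492.

\end{thebibliography}
\end{document}
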